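\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremintro*}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\au}{AU}
\newcommand{\X}{\mathscr X}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}

\title[Dimensions of anisotropic universal forms]{Dimensions of anisotropic universal forms over semi-global fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Cassady's formula for the dimensions of the anisotropic universal quadratic forms over a semi-global field. The harder half of the formula is an existence statement, originally obtained by gluing forms along the closed fiber of a model and lifting them with the help of an ample divisor. We show that a lift chosen by weak approximation is enough, once a suitable uniformizer is added to it as one more entry.
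\end{abstract}
\maketitle

\section*{Introduction}
A quadratic form over a field $L$ is \textit{universal} when every element of $L^\times$ is among its values. Regular isotropic forms always have this property, so the interesting universal forms are the anisotropic ones. Write $\au(L)$ for the set of their dimensions. Its least element is the $m$-\textit{invariant} $m(L)$ of Gesqui\`ere and Van Geel \cite{gvg}. Its greatest element is the $u$-invariant $u(L)$, provided that the latter is finite. For recent work on the $m$-invariant see, e.g., \cite{cas24, cas25, cm26}.

In \cite{cas}, Cassady determined $\au(F)$ for a large class of \textit{semi-global fields} $F$, that is, function fields of curves over complete discretely valued fields. The answer is read off from the closed fiber of a regular model. The argument rests on the local-global principle for isotropy of Harbater, Hartmann, and Krashen \cite{hhk15}, versions of which for discrete valuations appear in \cite{cps12, bgg}. Starting from the same principle, we reach the same answer by a much shorter route.

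\textbf{Main result and structure.} Our aim is the following theorem, which is \cite[Theorem~5.16]{cas} with its original hypotheses (the terminology is explained in Sections \ref{graph} and \ref{strong}).

\begin{theoremintro*}[\ref{main}]
Let $\X$ be a regular connected projective curve over a complete discrete valuation ring whose residue field $k$ has characteristic $\ne 2$ and satisfies $m_s(k)=u_s(k)<\infty$. Denote by $F$ its function field, by $\Gamma$ its reduction graph, and by $\eta_1,\dots,\eta_s$ the generic points of its closed fiber. Put
\[
 \Sigma=\bigcup_{i=1}^s\{r_1+r_2\mid r_1,r_2\in\au(\kappa(\eta_i))\}.
\]
Then $\au(F)=\Sigma$ if $\Gamma$ is a tree, and $\au(F)=\{2\}\cup\Sigma$ otherwise.
\end{theoremintro*}

The main difficulty is the inclusion $\Sigma\subseteq\au(F)$. Given anisotropic universal forms $q_1,q_2$ over $\kappa(\eta_1)$, one looks for lifts $\psi_1,\psi_2$ and a uniformizer $\pi$ at $\eta_1$ such that $\psi_1\perp\pi\psi_2$ is locally isotropic away from $\eta_1$. Cassady observed that, outside one easy case, $q_1$ is isotropic at every place of $\kappa(\eta_1)/k$. We keep this plan and this observation. In \cite{cas}, however, $\pi$ is arbitrary, and all of the isotropy has to come from $\psi_1$. To arrange this, $q_1$ is extended over the reduced closed fiber one component at a time, its entries are lifted using an ample divisor and the vanishing of coherent cohomology, and the lift is analyzed at each closed point \cite[5.5--5.14]{cas}.

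We choose the uniformizer to suit the lift instead. We take $\psi_1$ by weak approximation, with first entry $1$, and set
\[
 \pi=-(b+e^2).
\]
Here $b$ is a uniformizer vanishing at the finitely many closed points where $\psi_1$ may behave badly, and $e$ is the error made in lifting an approximate zero of $q_1$. At a valuation centered at one of these points, either $e$ is small, and then $\psi_1$ is isotropic, or $e^2$ dominates $b$, and then $\langle1,\pi\rangle$ is isotropic. This is Proposition \ref{uniformizer}. It is the new ingredient of this paper, and it replaces the whole construction described above.

Sections \ref{background} and \ref{prelim} collect elementary facts. In Section \ref{graph} we state the local-global principle and pass to discrete valuations. Working with these makes it unnecessary to descend square classes from two-dimensional complete local rings, which is done in \cite[Lemma~3.7]{cas} by Weierstrass preparation \cite{hhk13}. Section \ref{strong} treats the strong invariants, and Section \ref{dimensions} contains the construction of $\pi$ and the proof of the theorem. Along the way we recover Cassady's criterion for $m(F)=2$ (Proposition \ref{binary}) and the doubling formula for $m_s$ (Theorem \ref{doubling}). No result of \cite{cas} is assumed; the easy lemmas that we share with that paper are credited and proved.

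\section{Background and conventions}
\label{background}
Fields, including residue fields, have characteristic $\ne2$, and quadratic forms are regular. The invariant $u(L)$ is the supremum of the dimensions of anisotropic forms over $L$, and $m(L)=\inf\au(L)$, with $\inf\varnothing=\infty$. For a set $A$ of integers we write $A+A=\{a+a'\mid a,a'\in A\}$.

A discrete valuation $v$ on $L$ always has value group $\mathbb Z$. Its residue field is $\kappa(v)$ and its completion is $L_v$. A \textit{lift} of a form $q$ over $\kappa(v)$ is a diagonal form whose entries are $v$-units and whose reduction is isometric to $q$. We use four standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{rep} For $a\in L^\times$, a form $q$ represents $a$ if and only if $q\simeq\langle a\rangle\perp q'$ for some $q'$, if and only if $q\perp\langle-a\rangle$ is isotropic \cite[I.2.3, I.3.5]{lam}. So isotropic forms are universal. If $u(L)<\infty$, then forms of dimension $u(L)$ are universal too, and $u(L)=\max\au(L)$.
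\item\label{hensel} (Hensel's Lemma.) In a complete local domain, an element with residue $1$ is a square, and a diagonal form with unit entries and isotropic reduction is isotropic. In particular, as $L$ is dense in $L_v$, every square class of $L_v$ meets $L$.
\item (Springer's Theorem \cite[VI.1.9]{lam}.) If $\pi$ is a uniformizer and $\psi_1,\psi_2$ are lifts of $q_1,q_2$, then $\psi_1\perp\pi\psi_2$ is isotropic over $L_v$ exactly when $q_1$ or $q_2$ is isotropic over $\kappa(v)$. Every form over $L_v$ has this shape up to isometry, so $u(L_v)=2u(\kappa(v))$.
\item (Weak approximation.) If $v_1,\dots,v_s$ are distinct discrete valuations on $L$, then $L$ is dense in $\prod_i L_{v_i}$.
\end{enumerate}

\section{Preliminaries on universal forms}
\label{prelim}
The behavior of universal forms at a single discrete valuation is described by the next lemma; compare \cite[Lemma~2.1]{gvg} and \cite[2.6, 2.7, 2.9]{cas}.

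\begin{lemma}
\label{local}
Let $v$ be a discrete valuation on a field $L$.
\begin{enumerate}[label=(\alph*)]
\item A universal form over $L$ has dimension at least $2$ and stays universal over $L_v$.
\item Let $\pi\in L_v$ be a uniformizer, and let $\psi_1,\psi_2$ be lifts to $L_v$ of forms $q_1,q_2$ over $\kappa(v)$. Then $\psi_1\perp\pi\psi_2$ is anisotropic and universal over $L_v$ if and only if $q_1$ and $q_2$ are so over $\kappa(v)$. Consequently
\[
 \au(L_v)=\au(\kappa(v))+\au(\kappa(v)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A one-dimensional form cannot represent both $1$ and a uniformizer. The second claim holds because every square class of $L_v$ meets $L$.

(b) Springer's Theorem takes care of anisotropy, so assume that $q_1$, $q_2$, and $\varphi=\psi_1\perp\pi\psi_2$ are anisotropic. Let $a$ be a unit. By \ref{rep} and Springer's Theorem, $\varphi$ represents $a$ if and only if $q_1$ represents $\bar a$, and $\varphi$ represents $\pi a$ if and only if $q_2$ represents $\bar a$. Every square class of $L_v$ contains an element of one of these two kinds.
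\end{proof}

\section{The reduction graph and local-global principles}
\label{graph}
We fix the following notation for the rest of the paper.

\begin{notation}
\label{setup}
Let $T$ be a complete discrete valuation ring, $t$ a uniformizer, $K$ the fraction field, and $k$ the residue field. Let $F$ be a one-variable function field over $K$. Let $\X$ be a \textit{regular model} of $F$: a regular connected flat projective $T$-curve with function field $F$. For a point $P$ of the closed fiber $X$, we write $\OO_P$ for the local ring of $\X$ at $P$, $\mm_P$ for its maximal ideal, $\kappa(P)$ for its residue field, and $F_P$ for the fraction field of its completion.

The irreducible components of $X$, with their reduced structure, are $X_1,\dots,X_s$. The generic point $\eta_i$ of $X_i$ defines a discrete valuation $v_i$ on $F$, with $\kappa(v_i)=\kappa(\eta_i)$ and $F_{v_i}=F_{\eta_i}$. Finally, $\Gamma$ is the reduction graph of $\X$, which records the incidences among the components of $X$ and their branches \cite[Section~6]{hhk15}.
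\end{notation}

The graph $\Gamma$ enters our arguments through the following theorem, which is the only result of patching that we need.

\begin{theorem}[{Harbater--Hartmann--Krashen \cite[Theorem~9.3, Corollaries~9.7 and~7.8]{hhk15}}]
\label{hhk}
A form over $F$ of dimension at least $3$ that is isotropic over $F_P$ for every $P\in X$ is isotropic over $F$. The same implication holds for all binary forms if and only if $\Gamma$ is a tree. Whether $\Gamma$ is a tree is independent of the regular model.
\end{theorem}

By a \textit{blow-up} of $\X$ we mean the result of finitely many (possibly zero) successive blow-ups at closed points. It is again a regular model, and the exceptional curve above a closed point $P$ is $\mathbb P^1_{\kappa(P)}$ \cite[Theorem~8.1.19]{liu}. We use embedded resolution in the following form (\cite[Theorem~9.2.26]{liu}, \cite[Tag~0BIC]{stacks}). Given finitely many elements of $F^\times$, there is a blow-up of $\X$ on which every closed point $P$ has a regular system of parameters $x,y$ such that each given element is a unit of $\OO_P$ times a monomial $x^iy^j$ with $i,j\in\mathbb Z$. Applied to the element $t$, this makes all components of the closed fiber regular.

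\begin{notation}
\label{valuations}
Let $\Omega$ be the set of discrete valuations $v$ on $F$ that are non-negative on $T$ and satisfy $v(t)>0$. By properness, each $v\in\Omega$ has a \textit{center} on $X$: the unique point $P$ such that the valuation ring of $v$ dominates $\OO_P$. The only valuation with center $\eta_i$ is $v_i$.

Let $V\subseteq\Omega$ consist of the valuations defined by components of the closed fibers of blow-ups of~$\X$. Each $v\in V$ is either one of $v_1,\dots,v_s$ or comes from an exceptional curve. In the second case $\kappa(v)$ is a rational function field $k'(z)$ with $k'/k$ finite.
\end{notation}

The next lemma is a variant of \cite[Theorem~3.1]{cps12}, and its proof follows the method used there and in \cite[Section~9]{hhk15}. That valuations with transcendental residue field extension suffice is shown in greater generality by Becher, Grimm, and Gupta \cite{bgg}.

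\begin{lemma}
\label{lgp}
Let $\varphi$ be a form over $F$ that is isotropic over $F_v$ for every $v\in V$. If $\dim\varphi\ge3$, or if $\Gamma$ is a tree, then $\varphi$ is isotropic over $F$.
\end{lemma}
\begin{proof}
Diagonalize $\varphi$ and apply embedded resolution to its entries. By Theorem \ref{hhk}, it is enough to prove isotropy over $F_P$ for every point $P$ of the closed fiber of the resulting model. At generic points this is part of the hypothesis. At a closed point $P$, with parameters $x,y$ as above,
\[
 \varphi\simeq\varphi_0\perp x\varphi_1\perp y\varphi_2\perp xy\varphi_3
 \simeq(\varphi_0\perp z\varphi_3)\perp x(\varphi_1\perp z\varphi_2),\qquad z=y/x,
\]
where the $\varphi_j$ are diagonal with entries in $\OO_P^\times$. Let $v\in V$ be the valuation obtained by blowing up~$P$. It has uniformizer $x$, and its residue field is the rational function field $\kappa(P)(\bar z)$. Apply Springer's Theorem over $F_v$ and then over $\kappa(P)((\bar z))$. We find that some $\varphi_j$ has isotropic reduction over $\kappa(P)$. This $\varphi_j$ is isotropic over $F_P$ by Hensel's Lemma.
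\end{proof}

\begin{cor}
\label{universal lgp}
\begin{enumerate}[label=(\alph*)]
\item A form $\varphi$ over $F$ that is universal over $F_v$ for every $v\in V$ is universal over~$F$.
\item Let $d\in\au(F)$, and assume that $d\ge3$ or that $\Gamma$ is a tree. Then $d\in\au(\kappa(v))+\au(\kappa(v))$ for some $v\in V$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) We have $\dim\varphi\ge2$ by Lemma \ref{local}(a), so Lemma \ref{lgp} applies to $\varphi\perp\langle-a\rangle$ for each $a\in F^\times$.

(b) By Lemma \ref{lgp}, an anisotropic universal form of dimension $d$ stays anisotropic over $F_v$ for some $v\in V$. Now use both parts of Lemma \ref{local}.
\end{proof}

This settles dimensions one and two, recovering \cite[Proposition~3.13]{cas}.

\begin{prop}
\label{binary}
The set $\au(F)$ does not contain $1$, and it contains $2$ exactly when $\Gamma$ is not a tree.
\end{prop}
\begin{proof}
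The field $F$ carries a discrete valuation, and so does each $\kappa(v)$ with $v\in V$, being a one-variable function field over $k$. By Lemma \ref{local}(a), $1$ lies neither in $\au(F)$ nor in $\au(\kappa(v))$. If $\Gamma$ is a tree, Corollary \ref{universal lgp}(b) now shows that every element of $\au(F)$ is at least $4$.

If $\Gamma$ is not a tree, Theorem \ref{hhk} provides an anisotropic binary form $\varphi$ that is isotropic over every $F_P$. By the same theorem, $\varphi\perp\langle-a\rangle$ is isotropic over $F$ for each $a\in F^\times$. Thus $\varphi$ is universal.
\end{proof}

\section{The strong invariants}
\label{strong}
We recall the two invariants in the hypothesis of the main theorem, and then extract what we need from that hypothesis.

\begin{defin}[\cite{hhk09}, \cite{cas}]
The \textit{strong $u$-invariant} $u_s(k)$ is the least real number $n$ with $u(k')\le n$ for every finite extension $k'/k$ and $u(E)\le2n$ for every finitely generated extension $E/k$ of transcendence degree one; it is $\infty$ if there is no such $n$. The \textit{strong $m$-invariant} $m_s(k)$ is the supremum of the integers $n$ with $m(k')\ge n$ and $m(k'(z))\ge2n$ for every finite extension $k'/k$.
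\end{defin}

Let $E/k$ be finitely generated of transcendence degree one. A \textit{place} of $E$ is a discrete valuation $w$ on $E$ that is trivial on $k$; its residue field is finite over $k$. We call a form over $E$ \textit{locally isotropic} if it is isotropic over $E_w$ for every place $w$. The following lemma corresponds to \cite[4.8, 4.13, 5.4]{cas}.

\begin{lemma}
\label{residue}
Suppose that $m_s(k)=u_s(k)=n<\infty$. Let $k'/k$ be finite, and let $E$ be as above.
\begin{enumerate}[label=(\alph*)]
\item $\au(k')=\{n\}$ and $\au(k'(z))=\{2n\}$.
\item $u(E)=2n$, and hence $2n=\max\au(E)$.
\item Every universal form over $E$ of dimension less than $2n$ is locally isotropic.
\end{enumerate}
\end{lemma}
\begin{proof}
The definitions and \ref{rep} give $n\le m(k')\le u(k')\le n$ and $2n\le m(k'(z))\le u(k'(z))\le2n$, which is (a). By Lemma \ref{local}(b) it follows that $\au(E_w)=\{2n\}$ for every place $w$. Together with Lemma \ref{local}(a), this gives (c). It also gives an anisotropic form of dimension $2n$ over $E_w$, whose entries can be taken in $E$ by \ref{hensel}. So $u(E)\ge2n$, while $u(E)\le2n$ because $u_s(k)=n$.
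\end{proof}

The doubling formula \cite[Theorem~4.10]{cas} is not needed for our proof of the main theorem, but it now takes only a few lines.

\begin{theorem}
\label{doubling}
If $m_s(k)=u_s(k)$, then $m_s(K)=2m_s(k)$.
\end{theorem}
\begin{proof}
A finite extension $K'$ of $K$ is complete and discretely valued, with residue field finite over $k$. So $m(K')\ge2m_s(k)$ by Lemma \ref{local}(b). As a model of $K'(x)$, take the projective line over the valuation ring of $K'$. Its reduction graph is a tree, and every $\kappa(v)$ with $v\in V$ is a rational function field over a finite extension of $k$. So $m(K'(x))\ge4m_s(k)$ by Corollary \ref{universal lgp}(b). Hence $m_s(K)\ge2m_s(k)$, which suffices if $m_s(k)=\infty$. Otherwise $m_s(K)\le m(K)=2m(k)=2m_s(k)$ by Lemmas \ref{local}(b) and \ref{residue}(a).
\end{proof}

\section{The dimensions of anisotropic universal forms}
\label{dimensions}
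We come to the construction on which the main theorem rests. It requires no assumption on the invariants of $k$.

\begin{prop}
\label{uniformizer}
Let $q$ be a locally isotropic form over $E=\kappa(\eta_1)$ that represents $1$. Then $q$ has a lift $\psi$ to $F$, and $v_1$ has a uniformizer $\pi\in F$, such that $\psi\perp\langle\pi\rangle$ is isotropic over $F_v$ for every $v\in\Omega\setminus\{v_1\}$.
\end{prop}
\begin{proof}
Blowing up $\X$ changes neither $\Omega$ nor $v_1$, so we may assume that the curve $C=X_1$ is regular. Each closed point $P\in C$ then defines a place $w_P$ of $E$, with valuation ring $\OO_{C,P}$ and residue field $\kappa(P)$.

\textit{Step 1: the lift.} Write $q\simeq\langle1\rangle\perp q'$ with $q'=\langle\alpha_2,\dots,\alpha_r\rangle$. Here $r\ge2$, since $q$ is locally isotropic. Lift each $\alpha_i$ to $a_i\in\OO_{\eta_1}^\times$, using weak approximation to ensure that $v_j(1+a_2)>0$ for $j=2,\dots,s$. Put
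\[
 \psi'=\langle a_2,\dots,a_r\rangle,\qquad\psi=\langle1\rangle\perp\psi'.
\]
There is a finite set $S$ of closed points of $X$, with $S\cap C\ne\varnothing$, such that
\begin{enumerate}[label=(\roman*)]
\item $a_2,\dots,a_r\in\OO_P^\times$ for all $P\in C\setminus S$, and
\item $1+a_2\in\mm_P$ for all $P\in X_j\setminus S$ and all $j\ge2$.
\end{enumerate}
Indeed, each condition holds at the generic point of the curve in question, hence on a dense open subset of that curve.

Let $v\in\Omega\setminus\{v_1\}$ have center $P\notin S$. We claim that $\psi$ is isotropic over $F_v$. If $P\notin C$, then $-a_2$ is a square in $F_v$ by (ii), so $\langle1,a_2\rangle$ is isotropic. If $P\in C$, then $P$ is closed because $v\ne v_1$. Since $q$ is isotropic over $E_{w_P}$, condition (i) and Springer's Theorem show that $\langle1,a_2(P),\dots,a_r(P)\rangle$ is isotropic over $\kappa(P)\subseteq\kappa(v)$. This form is the reduction of $\psi$ at $v$, and the claim follows from Hensel's Lemma.

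\textit{Step 2: the uniformizer.} By \ref{rep}, $q'$ represents $-1$ over $E_{w_P}$ for each $P\in S\cap C$. Weak approximation therefore gives a vector $\bar\xi\in E^{r-1}$ with $w_P(1+q'(\bar\xi))>0$ for all $P\in S\cap C$. Lift it to $\xi\in\OO_{\eta_1}^{r-1}$ and put
\[
 f=1+\psi'(\xi)\in\OO_{\eta_1}.
\]
The residue $\bar f\in E$ is then regular and zero at each point of $S\cap C$.

As $\X$ is projective, $S$ lies in an affine open subset, and we may form the semilocal ring $R$ of $\X$ at $S$. Let $J$ be the intersection of its maximal ideals. Let $\pp$ be the prime ideal of $R$ corresponding to $\eta_1$, so that $R_\pp=\OO_{\eta_1}$. We choose two elements $g,b\in J$.

The domain $R/\pp$ is the intersection of its localizations at maximal ideals, which are the rings $\OO_{C,P}$ with $P\in S\cap C$. Hence $\bar f\in R/\pp$. The maximal ideals of the points of $S\setminus C$ are comaximal with $\pp$. By the Chinese Remainder Theorem, some $g\in R$ reduces to $\bar f$ modulo $\pp$ and vanishes on $S\setminus C$. It vanishes on $S\cap C$ because $\bar f$ does, so $g\in J$.

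The prime $\pp$ is not maximal, so it does not contain the finite intersection $J$ of maximal ideals. Multiplying an element of $J\setminus\pp$ by an element of $\pp$ that generates $\pp R_\pp$, we obtain $b\in J$ with $v_1(b)=1$.

Now define
\[
 e=f-g,\qquad\pi=-(b+e^2).
\]
Since $f$ and $g$ have the same residue in $E$, we have $v_1(e^2)\ge2$. Thus $v_1(\pi)=1$.

\textit{Step 3: the remaining valuations.} Let $v\in\Omega$ have its center in $S$. Then $v(g)>0$ and $v(b)>0$.

If $v(e)>0$, then $v(f)>0$, so $1-f=\lambda^2$ for some $\lambda\in F_v^\times$. In this case
\[
 \psi(\lambda,\xi)=1-f+\psi'(\xi)=0,
\]
and $\psi$ is isotropic over $F_v$.

If $v(e)\le0$, then $v(b/e^2)>0$, so $-\pi=e^2(1+b/e^2)$ is a square in $F_v$. In this case the subform $\langle1,\pi\rangle$ of $\psi\perp\langle\pi\rangle$ is isotropic over $F_v$.
\end{proof}

\begin{remark}
The lift of Step 1 need not be isotropic by itself at the valuations centered in $S$. On $\mathbb P^1_T$ with coordinate $z$, the form $\langle1,-(z^2+t)\rangle$ lifts a hyperbolic plane. It is nevertheless anisotropic at the valuation $v$ obtained by blowing up the point $z=t=0$, since $v(z^2+t)=1$. The entry $\pi$ is what allows us to tolerate such lifts. In particular, we neither use nor reprove \cite[Proposition~5.14]{cas}, which asks for a lift that is itself isotropic at every point of $X$ other than $\eta_1$.
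\end{remark}

The main theorem follows.

\begin{theorem}
\label{main}
In the situation of Notation \ref{setup}, assume that $m_s(k)=u_s(k)<\infty$, and put
\[
 \Sigma=\bigcup_{i=1}^s\{r_1+r_2\mid r_1,r_2\in\au(\kappa(\eta_i))\}.
\]
Then $\au(F)=\Sigma$ if $\Gamma$ is a tree, and $\au(F)=\{2\}\cup\Sigma$ otherwise.
\end{theorem}
\begin{proof}
Let $n=m_s(k)=u_s(k)$. In view of Proposition \ref{binary}, we have to show that every $d\in\au(F)$ with $d\ge3$ lies in $\Sigma$, and that $\Sigma\subseteq\au(F)$.

Let $d\in\au(F)$ with $d\ge3$. By Corollary \ref{universal lgp}(b), $d\in\au(\kappa(v))+\au(\kappa(v))$ for some $v\in V$. If $v$ is one of the $v_i$, then $d\in\Sigma$. Otherwise $\kappa(v)\cong k'(z)$ with $k'/k$ finite, so $d=2n+2n$ by Lemma \ref{residue}(a). This lies in $\Sigma$ as well, because $2n\in\au(\kappa(\eta_1))$ by Lemma \ref{residue}(b).

Conversely, take an element of $\Sigma$. After renumbering the components, it equals $r_1+r_2$, where $r_1\le r_2\le2n$ are the dimensions of anisotropic universal forms $q_1,q_2$ over $\kappa(\eta_1)$. Since $q_2$ represents $1$, it has a lift $\psi_2$ to $F$ with first entry $1$. For any lift $\psi_1$ of $q_1$ to $F$ and any uniformizer $\pi\in F$ of $v_1$, the form
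\[
 \varphi=\psi_1\perp\pi\psi_2
\]
is anisotropic and universal over $F_{v_1}$ by Lemma \ref{local}(b). In particular it is anisotropic over $F$. By Corollary \ref{universal lgp}(a), it remains to choose $\psi_1$ and $\pi$ so that $\varphi$ is universal over $F_v$ for all $v\in V\setminus\{v_1\}$.

If $r_1=2n$, then any choice will do by \ref{rep}. Indeed, $\dim\varphi=4n$, and $u(F_v)=2u(\kappa(v))=4n$ for all $v\in V$ by Lemma \ref{residue}(b).

If $r_1<2n$, then $q_1$ is locally isotropic by Lemma \ref{residue}(c), and it represents $1$. Take $\psi_1$ and $\pi$ from Proposition \ref{uniformizer}. Then $\varphi$ contains $\psi_1\perp\langle\pi\rangle$, so it is isotropic, and hence universal, over $F_v$ for all $v\in V\setminus\{v_1\}$.

In both cases $r_1+r_2=\dim\varphi\in\au(F)$.
\end{proof}

\end{document}
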